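# A short proof of the free-module theorem and the weight-sum criterion for vector-valued modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector-valued modular forms of dimension $r$ with prescribed exponents at the cusp form a free module of rank $r$ over $\mathbb C[E_4,E_6]$. An independent homogeneous family of $r$ forms is a basis exactly when its weights sum to twelve times the sum of the exponents. We prove both statements at once by choosing a family of least total weight. The only facts about modular forms that we assume are the scalar valence formula and the convergence of Eisenstein series.

## 1. Introduction

Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$, with generators $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Write $\mathrm e(x)=e^{2\pi ix}$ and $q^\lambda=\mathrm e(\lambda\tau)$. Let $M_*=\bigoplus_kM_k=\mathbb C[E_4,E_6]$ be the ring of scalar modular forms.

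Let $\rho:\Gamma\to\mathrm{GL}(V)$ be a complex representation of dimension $r$ with $\rho(-I)=(-1)^\kappa I$. A *complete system of exponent conditions* $\mathcal E$ consists of a basis $\ell_1,\dots,\ell_r$ of the dual of $V$ and real numbers $\lambda_1,\dots,\lambda_r$ with $\ell_j\circ\rho(T)=\mathrm e(\lambda_j)\ell_j$. Put $\operatorname{tr}\mathcal E=\sum_j\lambda_j$.

For $k\in\mathbb Z$, let $M_k(\rho;\mathcal E)$ be the space of holomorphic $F:\mathbb H\to V$ such that
$$
F(\gamma\tau)=(c\tau+d)^k\rho(\gamma)F(\tau)\qquad\text{for all }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma, \tag{1}
$$
and $\ell_j(F)=O(q^{\lambda_j})$ as $\operatorname{Im}\tau\to\infty$ for every $j$. Taking $\gamma=-I$ shows that this space is zero unless $k\equiv\kappa\pmod 2$. Put $M(\rho;\mathcal E)=\bigoplus_kM_k(\rho;\mathcal E)$.

**Theorem.** *The $M_*$-module $M(\rho;\mathcal E)$ is free of rank $r$ and has a homogeneous basis. If $F_1,\dots,F_r\in M(\rho;\mathcal E)$ are homogeneous and $M_*$-linearly independent, then*
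$$
\sum_{j=1}^r\operatorname{wt}F_j\ \ge\ 12\operatorname{tr}\mathcal E,
$$
*with equality if and only if they form a basis.*

The case of rational $\lambda_j$, in which $\rho(T)$ has finite order, is Theorem A of Li, Wang and Zhang [LWZ]. As there, $\rho$ need not be unitary, be semisimple, or have finite image.

### Previous proofs

Marks and Mason [MM, Theorem 1] proved freeness for exponents in $[0,1)$. They use Poincaré series, dimension estimates and differential ideals to prove finite generation, and then show that the module is Cohen–Macaulay.

Gannon [Ga, Theorem 3.4] gave freeness and the weight sum for arbitrary exponents, starting from Röhrl's solution of the Riemann–Hilbert problem. Candelori and Franc [CF, Theorem 5.5 and Remark 5.6] gave a geometric proof. It rests on GAGA for stacks and on the splitting theorem for vector bundles on the weighted projective line $\mathbb P(4,6)$ [Me]. These two papers also treat more general $\rho(T)$ than the theorem above does.

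The most elementary proof of the whole theorem that I know is that of [LWZ, §2]. Besides a determinant computation and Cramer's rule, it has seven steps:

1. Modular Wronskians bound the weights from below.
2. Each graded piece is shown to be finite-dimensional.
3. A divisibility argument with $E_4$ and $E_6$ gives freeness.
4. Dimension asymptotics bound the rank from above.
5. Theorems of Knopp and Mason on the convergence and Fourier expansion of Poincaré series are quoted to bound the rank from below.
6. The Serre derivative shows that the normalized determinant of a basis is a constant times a power of $\Delta$.
7. An argument at the cusp shows that this power is zero.

### What is new

The contribution of this note is the proof. One exchange lemma, Lemma 2, replaces steps 1–4, 6 and 7. It says that if the values of a family become dependent at some point, then one member can be replaced by a form of smaller weight. A family of least total weight therefore gives freeness, the rank and the weight sum simultaneously. Step 5 is proved in full in Lemma 3, without computing any Fourier expansion.

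The proof uses no differential operators, dimension estimates, vector bundles or Riemann–Hilbert theory. It quotes no result about vector-valued forms.

The idea of such an exchange goes back to the reduced bases of Dedekind and Weber [DW]. Sawin [Sa] uses a closely related exchange to split vector bundles on $\mathbb P^1$, and step 7 above uses a similar division by $\Delta$. For modular forms the exchange meets two obstacles: $M_2=0$, and scalar forms have forced zeros at the elliptic points. Lemma 2 removes each in a few lines. Lemma 1 is the standard determinant argument (compare [Ga] and [LWZ]). The series in Lemma 3 is that of Knopp and Mason [KM], and estimating $\rho(\gamma)$ by the Euclidean algorithm goes back to Eichler [Ei].

## 2. Notation and classical facts

Use $\ell_1,\dots,\ell_r$ as coordinates, so that $V=\mathbb C^r$. Put
$$
\Lambda=\operatorname{diag}(\lambda_j),\qquad q^\Lambda=\operatorname{diag}(q^{\lambda_j}),\qquad t=\operatorname{tr}\mathcal E .
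$$
Then $\rho(T)=\operatorname{diag}(\mathrm e(\lambda_j))$.

A *form* means an element of some $M_k(\rho;\mathcal E)$. If $F$ is holomorphic and satisfies (1), then $q^{-\Lambda}F$ has period $1$. The growth condition says exactly that $q^{-\Lambda}F$ is holomorphic at $q=0$. We define the value of a form at the cusp by
$$
F(\infty)=(q^{-\Lambda}F)\big|_{q=0}.
$$
A *point* is an element of $\mathbb H\cup\{\infty\}$. For a scalar form $f$ we have $(fF)(p)=f(p)F(p)$ at every point $p$.

A *frame* is a family of $r$ forms $F_1,\dots,F_r$ whose determinant $D=\det(F_1,\dots,F_r)$ is not identically zero. We write $k_j=\operatorname{wt}F_j$ and call $w=\sum_jk_j$ the *weight* of the frame.

Put $\omega=\mathrm e(1/3)$. A point is *ordinary* if it is not in the $\Gamma$-orbit of $i$ or $\omega$. In particular $\infty$ is ordinary, and by its orbit we mean $\{\infty\}$. We use two textbook facts [Se, Chapter VII].

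**Valence formula.** If $0\ne f\in M_k$, then
$$
\tfrac13\operatorname{ord}_\omega f+\tfrac12\operatorname{ord}_if+\sum_{\text{ordinary orbits }p}\operatorname{ord}_pf=\frac k{12}.
$$
Hence $k\ge0$, and $k=0$ if and only if $f$ vanishes at no point, in which case $f$ is constant. Also, $E_4$, $E_6$ and $\Delta=q+O(q^2)$ have simple zeros on the orbits of $\omega$, $i$ and $\infty$ respectively, and no other zeros.

**Eisenstein convergence.** For $s>2$ and $\varepsilon>0$, the series $\sum_{(c,d)\ne(0,0)}|c\tau+d|^{-s}$ converges uniformly on
$$
R_\varepsilon=\{\tau:\ |\operatorname{Re}\tau|\le1/\varepsilon,\ \operatorname{Im}\tau\ge\varepsilon\}.
$$

## 3. The proof

**Lemma 1 (determinant).** *Every frame has weight $w\ge12t$. Equality holds if and only if $F_1(p),\dots,F_r(p)$ are linearly independent at every point $p$. In that case the frame is a basis of $M(\rho;\mathcal E)$.*

*Proof.* The group $\Gamma$ is generated by $S$ and $ST$, which have orders $4$ and $6$. So $(\det\rho)^{12}=1$, and evaluating at $T$ gives $12t\in\mathbb Z$.

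The determinant $D$ transforms with weight $w$ and character $\det\rho$. The function $q^{-t}D$ is holomorphic at $q=0$, with value $\det(F_1(\infty),\dots,F_r(\infty))$. Therefore $D^{12}/\Delta^{12t}$ is a nonzero scalar modular form of weight $12(w-12t)$. It vanishes exactly at the points where the values $F_j(p)$ are dependent. The valence formula gives the first two assertions.

Suppose that $w=12t$, and let $F$ be a form of weight $k$. Cramer's rule gives $F=\sum_j(D_j/D)F_j$, where $D_j$ is the determinant with $F$ in place of $F_j$. The quotient $D_j/D$ transforms with weight $k-k_j$ and trivial character. It is holomorphic on $\mathbb H$ because $D$ has no zeros there. It is holomorphic at $\infty$ because $q^{-t}D_j$ is bounded and $q^{-t}D$ has a nonzero limit. Thus $D_j/D\in M_{k-k_j}$, and the $F_j$ generate the module. They are $M_*$-independent since $D\not\equiv0$. ∎

**Lemma 2 (exchange).** *If the values of a frame are linearly dependent at some point $p$, then there is a frame of smaller weight.*

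*Proof.* By (1) we may move $p$ within its orbit, so we assume that $p$ is $\omega$, $i$, or ordinary. Define integers $n,\delta$ and a scalar form $f$ by the following table.

| $p$ | $n$ | $\delta$ | $f$ | $\operatorname{wt}f$ |
|---|---|---|---|---|
| $\omega$ | $6$ | $0$ | $E_4$ | $4$ |
| $i$ | $4$ | $0$ | $E_6$ | $6$ |
| ordinary | $2$ | $4$ | $E_6(p)^2E_4^3-E_4(p)^3E_6^2$ | $12$ |

In each row $\delta<\operatorname{wt}f$, and the following three statements hold.

(a) *The form $f$ has simple zeros on the orbit of $p$ and no other zeros.* This follows from the valence formula. In the last row, note that $f(p)=0$ and $f(i)\neq0$.

(b) *For each $m\in\{0,n,2n,\dots\}$ there is $A_m\in M_{m+\delta}$ with $A_m(p)=1$.* In the three rows, rescale respectively $E_6^{m/6}$, $E_4^{m/4}$, and any monomial in $E_4,E_6$ of weight $m+4$. Such a monomial exists in every even weight $\ge4$.

(c) *There is a relation $\sum_{j\in J}x_jF_j(p)=0$ in which $J\neq\emptyset$, all $x_j\in\mathbb C^\times$, and the weights $k_j$ with $j\in J$ are congruent modulo $n$.* For $n=2$ any nontrivial relation will do, since all the weights have the same parity. Otherwise $p$ is fixed by $g=ST$ (for $\omega$) or $g=S$ (for $i$), with automorphy factor $cp+d=\mathrm e(1/n)$. By (1),
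$$
\rho(g)F_j(p)=\mathrm e(-k_j/n)F_j(p).
$$
The sum of the eigenspaces of $\rho(g)$ is direct. So a nontrivial relation splits into one relation for each class of weights modulo $n$, and one of these is nontrivial.

Now choose $s\in J$ with $k_s$ largest, and put
$$
G=\sum_{j\in J}x_jA_{k_s-k_j}F_j .
$$
This is a form of weight $k_s+\delta$ with $G(p)=0$. By (1), it vanishes on the whole orbit of $p$. By (a), $G/f$ is holomorphic on $\mathbb H$ and $q^{-\Lambda}G/f$ is holomorphic at $q=0$. So $G/f$ is a form, of weight
$$
k_s+\delta-\operatorname{wt}f<k_s.
$$
Replacing $F_s$ by $G/f$ multiplies $D$ by $x_sA_0/f\not\equiv0$. The result is a frame of smaller weight. ∎

**Lemma 3 (existence).** *A frame exists.*

*Proof.* Use the Euclidean operator norm, and note that the matrices $\rho(\pm T^m)$ are unitary. Choose $\alpha\ge0$ with $\|\rho(S)^{-1}\|\le2^\alpha$. We claim that if $\gamma\in\Gamma$ has bottom row $(c,d)$ with $c\ne0$, then
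$$
\|\rho(\gamma)\|\le|2c|^\alpha. \tag{2}
$$
Choose $m$ so that $c'=d+mc$ satisfies $|c'|\le|c|/2$. The matrix $\gamma'=\gamma T^mS$ has lower left entry $c'$. We have $\|\rho(\gamma')\|\le|c|^\alpha$, by unitarity if $c'=0$ and by induction on $|c|$ otherwise. Since $\gamma=\gamma'S^{-1}T^{-m}$, this proves (2). The same bound holds for $\rho(\gamma)^{-1}$, because $\gamma^{-1}$ has lower left entry $-c$.

Choose an integer $N\ge\max_j\lambda_j$ and an integer $k>\alpha+2$ with $k\equiv\kappa\pmod2$. Put $X(\tau)=q^{-N}q^\Lambda$, and consider the matrix-valued series
$$
P(\tau)=\sum_{\gamma\in\langle -I,T\rangle\backslash\Gamma}(c\tau+d)^{-k}\rho(\gamma)^{-1}X(\gamma\tau).
$$
Each term depends only on the coset, because $X(\tau+1)=\rho(T)X(\tau)$ and $\rho(-I)=(-1)^kI$. The cosets correspond to the coprime pairs $\pm(c,d)$, and the term with $c=0$ is $X(\tau)$.

For $\tau\in R_\varepsilon$ and $c\neq0$, the inequality $|c\tau+d|\ge|c|\operatorname{Im}\tau$ gives
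$$
|c|\le\frac{|c\tau+d|}{\varepsilon},\qquad 0<\operatorname{Im}\gamma\tau=\frac{\operatorname{Im}\tau}{|c\tau+d|^2}\le\frac1\varepsilon .
$$
So $X(\gamma\tau)$ is bounded, and by (2) the term for $\gamma$ has norm at most $C_\varepsilon|c\tau+d|^{\alpha-k}$. By Eisenstein convergence, the series converges absolutely and uniformly on each $R_\varepsilon$. Hence $P$ is holomorphic, and reindexing the sum shows that its columns satisfy (1).

Let $\operatorname{Im}\tau\to\infty$ in $R_1$. Each term with $c\neq0$ tends to $0$, so $P-X\to0$ by uniform convergence. The matrix $X^{-1}=\operatorname{diag}(q^{N-\lambda_j})$ stays bounded. Hence the periodic function
$$
q^{-\Lambda}\Delta^NP=(\Delta/q)^N\bigl(I+X^{-1}(P-X)\bigr)
$$
tends to $I$. So the columns of $\Delta^NP$ are forms, and their determinant is not identically zero. ∎

**Proof of the Theorem.** Frames exist by Lemma 3, and their weights are integers bounded below by Lemma 1. Choose a frame $B_1,\dots,B_r$ of least weight. By Lemma 2, its values are independent at every point. By Lemma 1, it is a basis and $\sum_l\operatorname{wt}B_l=12t$.

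Now let $F_1,\dots,F_r$ be homogeneous and $M_*$-independent. Write $F_j=\sum_la_{lj}B_l$ with $a_{lj}\in M_{\operatorname{wt}F_j-\operatorname{wt}B_l}$. Then $\det(a_{lj})$ is a scalar form of weight $\sum_j\operatorname{wt}F_j-12t$. It is nonzero, because $M_*$ is a domain and the columns of $(a_{lj})$ are independent. So its weight is nonnegative. The $F_j$ form a basis if and only if $\det(a_{lj})$ is a unit of $M_*$, that is, if and only if its weight is zero. ∎

## 4. Two consequences

**Constructing a basis.** Each exchange in Lemma 2 lowers the weight by $4$, $6$ or $8$. So any frame of weight $w$ is turned into a basis by at most $(w-12\operatorname{tr}\mathcal E)/4$ exchanges.

**Jacobi forms.** Theorem B of [LWZ] follows by the theta decomposition, as in that paper. Let $L$ be a positive definite even lattice of even rank $n$, with $Q(x)=(x,x)/2$. Let $\mathcal G$ be a subgroup of $\mathrm O(L)$ with $r$ orbits on $L^\vee/L$. For an orbit $\mathcal O$ containing the class $\mu+L$, put
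$$
\lambda_{\mathcal O}=\begin{cases}-\min_{x\in\mu+L}Q(x)&\text{in the weak case},\\ \text{the fractional part of }-Q(\mu)&\text{in the holomorphic case}.\end{cases}
$$

**Corollary.** *The $\mathcal G$-invariant weak (respectively holomorphic) Jacobi forms of index $L$ form a free $M_*$-module of rank $r$. An independent homogeneous family of $r$ such forms is a basis if and only if its weights sum to $rn/2+12\sum_{\mathcal O}\lambda_{\mathcal O}$.*

*Proof.* The theta decomposition ([EZ, §5], [Gr]) writes a Jacobi form as
$$
\sum_{\mu\in L^\vee/L}f_\mu(\tau)\sum_{x\in\mu+L}q^{Q(x)}\mathrm e((x,z)).
$$
It identifies the Jacobi transformation laws in weight $k+n/2$ with (1) for the vector $(f_\mu)$. Here $\rho$ is the dual Weil representation, in which $T$ multiplies $f_\mu$ by $\mathrm e(-Q(\mu))$ and $-I$ sends $(f_\mu)$ to $(-1)^{n/2}(f_{-\mu})$.

Invariance under $\mathcal G$ means that $f_\mu=f_{\mathcal O}$ depends only on the orbit. By the displayed expansion, the weak (respectively holomorphic) condition is $f_{\mathcal O}=O(q^{\lambda_{\mathcal O}})$.

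Since $\lambda_{\mathcal O}=\lambda_{-\mathcal O}$, we may use the coordinates $f_{\mathcal O}\pm f_{-\mathcal O}$ whenever $\mathcal O\ne-\mathcal O$. The module then splits along the two eigenspaces of $\rho(-I)$, and the Theorem applies to each summand. This gives a homogeneous basis of $r$ Jacobi forms with the stated weight sum. The change-of-basis argument at the end of §3 gives the criterion. ∎

Theorems C and D of [LWZ] are applications of the Theorem to particular lattices, and we do not repeat those computations.
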